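\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{A Mazur--Ulam principle for free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a Banach space $E$ can be recovered isometrically from the free Banach lattice $FBL[E]$. This was known when $E^*$ is smooth. We prove that every lattice isometry from a free Banach lattice $FBL[F]$ onto $FBL[E]$ is induced by a linear isometry from $F$ onto $E$ whenever $E$ has the Radon--Nikod\'ym property or has no complemented copy of $\ell_1$. The same holds for spaces with a $1$-unconditional basis, $L_1$-spaces, preduals of von Neumann algebras, Lipschitz-free spaces over convex sets, and arbitrary $\ell_1$-sums of all these spaces. No assumption is made on $F$. In particular, every reflexive space, every $L_p(\mu)$, every $C(K)$ and every $C^*$-algebra is determined, as a real Banach space, by its free Banach lattice.
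\end{abstract}

\maketitle

\section{Introduction}

The Mazur--Ulam theorem says that the linear structure of a real Banach space is determined by its metric. Godefroy and Kalton~\cite{GK} obtained a far-reaching relative of this result by means of Lipschitz-free spaces, and their lifting property was carried over to Banach lattices by Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Tradacete~\cite{AMRT}. The question behind~\cite{AMRT} is how much of the structure of a space survives in the free Banach lattice that it generates. Here we consider the most basic form of that question: does the free Banach lattice determine the space?

Let us recall the construction, which is due to de Pagter and Wickstead~\cite{dPW} for sets and to Avil\'es, Rodr\'iguez and Tradacete~\cite{ART} for Banach spaces. For a Banach space $E$ and $z_1,\dots,z_n\in E^*$, write
$$
w(z_1,\dots,z_n):=\sup_{x\in B_E}\sum_{i=1}^n|z_i(x)|.
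$$
The positively homogeneous functions $f:E^*\to\R$ for which
$$
\|f\|:=\sup\Big\{\sum_{i=1}^n|f(z_i)|:\ n\in\nat,\ w(z_1,\dots,z_n)\le 1\Big\}
$$
is finite form a Banach lattice $H_0[E]$. The free Banach lattice $FBL[E]$ is the closed sublattice generated by the evaluations $\delta_E(x):z\mapsto z(x)$, $x\in E$. Each operator from $E$ into a Banach lattice has a unique extension to a lattice homomorphism on $FBL[E]$, and the extension has the same norm. In particular, a surjective linear isometry $U:F\to E$ induces a surjective lattice isometry $\overline U:FBL[F]\to FBL[E]$ with $\overline U\circ\delta_F=\delta_E\circ U$.

\begin{defn}
A Banach space $E$ is {\em $FBL$-rigid} if, for every Banach space $F$, every surjective lattice isometry $T:FBL[F]\to FBL[E]$ equals $\overline U$ for some surjective linear isometry $U:F\to E$.
\end{defn}

If $E$ is $FBL$-rigid, then $FBL[E]$ determines $E$ isometrically among all Banach spaces, and the group of lattice isometries of $FBL[E]$ onto itself is the isometry group of $E$.

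The problem of recovering $E$ from $FBL[E]$ was taken up by Oikhberg, Taylor, Tradacete and Troitsky in \cite[Section~10]{OTTT}. They represented lattice homomorphisms between free Banach lattices as composition operators (see also~\cite{LaTr}), and proved that $FBL[E]$ determines $E$ isometrically when $E^*$ is smooth. They also showed that such a result is not a formal consequence of freeness, since the free AM-spaces over any two infinite-dimensional spaces with monotone finite-dimensional decompositions are lattice isometric. As far as we know, the smooth case has remained the best result available. It leaves out $c_0$, $\ell_1$, $L_1[0,1]$, $C[0,1]$, and many norms in every dimension greater than one. Our main result is the following.

\begin{thm}\label{thm:main}
A Banach space $E$ is $FBL$-rigid in each of the following cases:
\begin{enumerate}
\item[(i)] $E$ has the Radon--Nikod\'ym property.
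\item[(ii)] $E$ has a $1$-unconditional basis.
\item[(iii)] $E$ has no complemented subspace isomorphic to $\ell_1$.
\item[(iv)] $E=L_1(\mu;G)$, where $\mu$ is atomless and $G$ is any Banach space.
\item[(v)] $E$ is an $L_1$-space or the predual of a von Neumann algebra.
\item[(vi)] $E$ is the Lipschitz-free space over a convex subset of a Banach space.
\end{enumerate}
Moreover, every $\ell_1$-sum of $FBL$-rigid spaces is $FBL$-rigid.
\end{thm}

Conditions (i) and (iii) are isomorphic, so they apply to every equivalent norm on a reflexive space, a separable dual, an Asplund space, a $C(K)$ space or a $C^*$-algebra. We do not settle the case of an arbitrary Banach space, see Problem~\ref{prob:all}.

The paper is organized as follows. A surjective lattice isometry is the composition operator of a bijection $\Phi:E^*\to F^*$, and the task is to show that $\Phi$ is linear. In Section~\ref{s:basics} we prove, for all Banach spaces, that $\Phi$ is linear {\em up to a sign} at each extreme point of the bidual ball (Proposition~\ref{prop:extreme}). This already gives (i) and (ii). In general the signs may jump, because these extreme points need not be $w^*$-continuous. In Section~\ref{s:l1} we show that a single jump produces infinitely many almost disjoint ones, and hence a copy of $c_0$ in $E^*$ (Theorem~\ref{thm:c0}). The remaining cases are treated in Section~\ref{s:L1} by a different method. There we use approximation in the norm of $FBL[E]$, and not only $w^*$-continuity, to pass from $\Phi$ to a map between finite-dimensional spaces.

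\subsection*{Terminology}
Banach spaces are real and non-zero, and complex spaces are regarded as real ones. We write $K_E$ for the $w^*$-closure of the set of extreme points of $B_{E^{**}}$. By the Krein--Milman theorem,
\begin{equation}\label{eq:w}
w(z_1,\dots,z_n)=\max_{\pm}\Big\|\sum_{i=1}^n\pm z_i\Big\|=\max_{\xi\in K_E}\sum_{i=1}^n|\xi(z_i)|.
\end{equation}
For $\xi\in E^{**}$, the function $z\mapsto|\xi(z)|$ on $E^*$ is denoted by $|\xi|$. For a Radon probability $\mu$ on $K_E$ we put
$$
N_\mu(z):=\int_{K_E}|\xi(z)|\,d\mu(\xi),\qquad z\in E^*.
$$

For $D\sub E$, let $FVL(D)$ be the vector sublattice generated by $\delta_E(D)$. Each of its members is a Lipschitz function of finitely many coordinates $z(x)$, $x\in D$. If $D$ is dense in $E$, then $FVL(D)$ is dense in $FBL[E]$. In particular, the elements of $FBL[E]$ are $w^*$-continuous on bounded sets.

A map on a vector space is {\em continuous on lines} if its restriction to each affine line is continuous. All random variables take finitely many values, each with positive probability.

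\section{Basics on lattice isometries}\label{s:basics}

Throughout the paper, $T:FBL[F]\to FBL[E]$ is a surjective lattice isometry. The following description of $T$ is contained in \cite[Section~10]{OTTT}. We include its short proof.

\begin{fact}\label{fact:Phi}
There is a bijection $\Phi:E^*\to F^*$ such that $Tf=f\circ\Phi$ for all $f\in FBL[F]$. Both $\Phi$ and $\Phi^{-1}$ are positively homogeneous and $w^*$-to-$w^*$ continuous on bounded sets, and
\begin{equation}\label{eq:preserve}
w(\Phi z_1,\dots,\Phi z_n)=w(z_1,\dots,z_n)\quad\text{for all }z_1,\dots,z_n\in E^*.
\end{equation}
Moreover, $T$ is induced by a surjective linear isometry if and only if $\Phi$ is additive.
\end{fact}

\begin{proof}
The real-valued lattice homomorphisms on $FBL[E]$ are exactly the evaluations $\varphi_z:f\mapsto f(z)$, $z\in E^*$, see \cite[Corollary~2.7]{ART}. Hence $\varphi_{\Phi z}:=\varphi_z\circ T$ defines a positively homogeneous bijection with $Tf=f\circ\Phi$. The functional $\sum_i\varphi_{z_i}$ has norm $w(z_1,\dots,z_n)$: one inequality is the definition of the norm, and the other follows by testing on the functions $|\delta_E(x)|$. This gives~\eqref{eq:preserve}. Continuity of $\Phi$ follows from $\delta_F(y)\circ\Phi\in FBL[E]$ for $y\in F$, and $\Phi^{-1}$ is the map associated with $T^{-1}$.

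If $\Phi$ is additive, then it is a surjective linear isometry, which is $w^*$-to-$w^*$ continuous by the Krein--\v{S}mulian theorem. Thus $\Phi=U^*$ and $T=\overline U$. Conversely, $T=\overline U$ gives $\Phi=U^*$.
\end{proof}

For $n=2$, equality \eqref{eq:preserve} says that $\Phi$ preserves $\max\{\|z_1+z_2\|,\|z_1-z_2\|\}$. Surjections that preserve the whole set $\{\|z_1+z_2\|,\|z_1-z_2\|\}$ were described in~\cite{IOT}, but that hypothesis is not available to us.

Let $S_E$ be the positive part of the unit ball of $H_0[E]$. It is a convex set that contains all the functions $N_\mu$, and also $|\xi|$ for every $\xi\in B_{E^{**}}$. The next lemma is the usual proof of Pietsch's domination theorem (cf.\ \cite[Theorem~2.12]{DJT}).

\begin{lem}\label{lem:pietsch}
For every $p\in S_E$ there is a Radon probability $\mu$ on $K_E$ with $p\le N_\mu$.
\end{lem}

\begin{proof}
The functions $\xi\mapsto\sum_{i=1}^n(p(z_i)-|\xi(z_i)|)$ form a convex cone in $C(K_E)$. By~\eqref{eq:w}, it is disjoint from the open cone of strictly positive functions. A functional separating the two cones is, after normalization, a probability that is non-positive on the first one.
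\end{proof}

Given $\xi\in K_E$ and $\eta\in K_F$, we write $\xi\sim\eta$ if
$$
|\eta(\Phi z)|=|\xi(z)|\quad\text{for all }z\in E^*.
$$

\begin{prop}\label{prop:extreme}
For every $\xi\in K_E$ there is $\eta\in K_F$ with $\xi\sim\eta$, and $\eta$ can be taken to be extreme in $B_{F^{**}}$ if $\xi$ is extreme in $B_{E^{**}}$. The same holds with the roles of $E$ and $F$ exchanged.
\end{prop}

\begin{proof}
Call $p\in S_E$ {\em sharp} if the inequality $p\le\lambda p_1+(1-\lambda)p_2$, with $p_1,p_2\in S_E$ and $0<\lambda<1$, forces $p_1=p_2=p$.

{\em Claim. The sharp elements of $S_E$ are the functions $|\xi|$ with $\xi$ extreme in $B_{E^{**}}$.}
For a probability $\mu$ and a Borel set $B$ with $\mu(B)>0$, let $\mu_B$ be the normalized restriction of $\mu$ to $B$.

Suppose that $p$ is sharp, and take $\mu$ with $p\le N_\mu$. Splitting $\mu$ along $B$ and its complement, we get $p=N_{\mu_B}$ whenever $\mu(B)>0$. Letting $B$ run over the open neighborhoods of a point $\xi$ in the support of $\mu$, we obtain $p=|\xi|$. If $\xi=(\xi_1+\xi_2)/2$ with $\xi_1,\xi_2\in B_{E^{**}}$, then sharpness gives $|\xi_1|=|\xi_2|=|\xi|$, which is possible only if $\xi_1=\xi_2$. So $\xi$ is extreme.

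Conversely, let $\xi$ be extreme and suppose that $|\xi|\le\lambda p_1+(1-\lambda)p_2$. Take $\mu_i$ with $p_i\le N_{\mu_i}$ and put $\mu:=\lambda\mu_1+(1-\lambda)\mu_2$. Since $|\xi|\le N_\mu$, the Hahn--Banach theorem in $L_1(\mu)$ provides a Borel function $\theta:K_E\to[-1,1]$ with
$$
\xi(z)=\int\theta(\zeta)\zeta(z)\,d\mu(\zeta)\quad\text{for all }z\in E^*.
$$
Replacing $\mu$ by $\mu_B$ on the right-hand side gives an element of $B_{E^{**}}$, which must equal $\xi$ by extremality. Hence, for each $z$, we have $\theta(\zeta)\zeta(z)=\xi(z)$ for $\mu$-almost every $\zeta$. Also $|\theta|=1$ almost everywhere, because $\|\xi\|=1$. Therefore $p_i\le N_{\mu_i}=|\xi|$ for $i=1,2$, and so $p_1=p_2=|\xi|$. This proves the claim.

By~\eqref{eq:preserve}, the map $p\mapsto p\circ\Phi$ is an affine order isomorphism from $S_F$ onto $S_E$, so it matches their sharp elements. This gives the statement for extreme points. The rest follows by compactness, as the relation $\sim$ is closed in $K_E\times K_F$.
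\end{proof}

Thus $\eta(\Phi z)=\pm\xi(z)$, where the sign may depend on $z$. Continuity and surjectivity together rule out this dependence.

\begin{lem}\label{lem:sign}
Let $\phi:V\to V'$ be a surjective map between real vector spaces, and let $\ell$, $\ell'$ be linear functionals on $V$, $V'$ with $|\ell'\circ\phi|=|\ell|$. If $\ell'\circ\phi$ is continuous on lines, then $\ell'\circ\phi=\ell$ or $\ell'\circ\phi=-\ell$.
\end{lem}

\begin{proof}
We may assume that $\ell'\ne0$. The function $\ell'\circ\phi$ has constant sign on each of the convex sets $\{\ell>0\}$ and $\{\ell<0\}$, and it takes both signs because $\phi$ is onto.
\end{proof}

\begin{prop}\label{prop:two}
Suppose that $E$ is the closed linear span of those $x\in E$ which are the sum of two, possibly equal, extreme points of $B_{E^{**}}$. Then $E$ is $FBL$-rigid.
\end{prop}

\begin{proof}
Passing to $T^{-1}$, we may suppose that it is $F$ which satisfies the hypothesis. Let $y=\eta+\eta'\in F$ be non-zero, with $\eta$ and $\eta'$ extreme. It suffices to prove that $g:=\delta_F(y)\circ\Phi$ is linear. Note that $g$ is continuous on finite-dimensional subspaces. Choose $\xi\sim\eta$ and $\xi'\sim\eta'$. If $\eta=\eta'$, then Lemma~\ref{lem:sign} applies.

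Otherwise $\eta$ and $\eta'$ are linearly independent, so $z\mapsto(\eta(\Phi z),\eta'(\Phi z))$ maps $E^*$ onto $\R^2$. Comparing absolute values, we see that the linear map $Rz:=(\xi(z),\xi'(z))$ is onto $\R^2$ as well. Since $g(z)\in\{\pm\xi(z)\pm\xi'(z)\}$, the function $g$ is constant on the cosets of $\ker R$. Thus $g=P\circ R$ for a continuous $P:\R^2\to\R$. For distinct $a,b>0$, the surjectivity noted above shows that $P$ maps the four points $(\pm a,\pm b)$ onto the four numbers $\pm a\pm b$.

By connectedness, one of the identities
$$
P(a,b)=|a|+|b|,\qquad P(a,b)=-|a|-|b|,\qquad |P(a,b)|=\big||a|-|b|\big|
$$
holds throughout each open quadrant. Each of the first two holds on exactly one quadrant, and these two quadrants are opposite, by continuity on the axes. After changing the sign of $\xi'$ if necessary, they are the first and the third. Then $|P(a,b)|=|a+b|$ on $\R^2$, that is, $|g|=|\xi+\xi'|$, and Lemma~\ref{lem:sign} applies again.
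\end{proof}

\begin{cor}\label{cor:RNP}
If $E$ has the Radon--Nikod\'ym property or a $1$-unconditional basis, then $E$ is $FBL$-rigid.
\end{cor}

\begin{proof}
In the first case, $B_E$ is the closed convex hull of its strongly exposed points by Phelps' theorem (see \cite[Chapter~VII]{DU}), and such points are extreme in $B_{E^{**}}$.

In the second case, let $(e_n)$ be the basis and let $\sigma_n$ be the isometry that changes the sign of the $n$th coordinate. Choose an extreme point $\xi$ of $B_{E^{**}}$ with $\xi(e_n^*)\neq0$. Then $-\sigma_n^{**}\xi$ is also extreme, and $\xi-\sigma_n^{**}\xi=2\xi(e_n^*)e_n$.
\end{proof}

\begin{rem}
If $E^*$ is smooth, then every unit vector of $E$ is extreme in $B_{E^{**}}$. So Proposition~\ref{prop:two} contains the result of~\cite{OTTT} on $FBL[E]$ quoted in the introduction.
\end{rem}

\section{Banach spaces without complemented copies of $\ell_1$}\label{s:l1}

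In this section we prove part (iii) of Theorem~\ref{thm:main}, in the following form.

\begin{thm}\label{thm:c0}
If $\Phi$ is not linear, then $E^*$ contains an isomorphic copy of $c_0$, and $E$ contains a complemented subspace isomorphic to $\ell_1$.
\end{thm}

The copy of $c_0$ will be built from the vectors
$$
h(a,b):=\tfrac14\big(a+b-\Phi^{-1}(\Phi a+\Phi b)\big),\qquad a,b\in E^*,
$$
which measure the failure of additivity.

\begin{lem}\label{lem:h}
Let $a,b\in E^*$, $h:=h(a,b)$ and $\xi\in K_E$. Then:
\begin{enumerate}
\item[(i)] $2\xi(h)\in\{0,\ \xi(a)+\xi(b),\ \xi(a),\ \xi(b)\}$.
\item[(ii)] If $\xi\sim\eta$ and $\xi(a)\xi(b)>0>\eta(\Phi a)\eta(\Phi b)$, then $2\xi(h)\in\{\xi(a),\xi(b)\}$.
\item[(iii)] $|\xi(h)|+|\xi(a-h)|\le|\xi(a)|+\|a-b\|$.
\item[(iv)] If $b_n\to a$ in norm, then $h(a,b_n)\to0$ in the $w^*$-topology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\sim\eta$ and $m:=\Phi^{-1}(\Phi a+\Phi b)$. Then $|\xi(m)|=|\eta(\Phi a)+\eta(\Phi b)|$, which equals $|\xi(a)+\xi(b)|$ or $|\xi(a)-\xi(b)|$. Under the hypothesis of (ii) it equals the latter. This proves (i) and (ii). By (i), there is $\lambda\in\{0,\frac12,1\}$ with $|\xi(h)-\lambda\xi(a)|\le\frac12\|a-b\|$, and (iii) follows. Finally, (iv) is a consequence of the continuity and positive homogeneity of $\Phi$ and $\Phi^{-1}$.
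\end{proof}

For a unit vector $v\in E^*$ and $c>0$, let $J_v(c)$ be the set of all $z\in E^*$ for which there is a pair $\xi\sim\eta$ such that $|\xi(z)|>c$ and the function $t\mapsto\eta(\Phi(z+tv))$ is discontinuous at $0$. The key step is that we can subtract from such a point a vector of norm at least $c/2$ and still find a jump of almost the same size.

\begin{lem}\label{lem:jump}
Let $z\in J_v(c)$ and $0<\eps<c$. Then there are $h\in E^*$ and $z'\in J_v(c-\eps)$ such that $\|h\|\ge c/2$ and
$$
|\xi(h)|+|\xi(z')|\le|\xi(z)|+2\eps\quad\text{for all }\xi\in K_E.
$$
\end{lem}

\begin{proof}
Let $\xi_0\sim\eta_0$ witness that $z\in J_v(c)$. The absolute value of $\eta_0(\Phi(z+tv))$ is continuous in $t$. So there is a sequence $t_n\to0$, with $|t_n|<\eps$, such that
$$
|\xi_0(z+t_nv)|>c\quad\text{and}\quad\xi_0(z)\,\xi_0(z+t_nv)>0>\eta_0(\Phi z)\,\eta_0(\Phi(z+t_nv)).
$$
By Lemma~\ref{lem:h}, the vectors $h_n:=h(z,z+t_nv)$ form a $w^*$-null sequence with $\|h_n\|\ge c/2$.

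Put $s:=t_1$, so that $\|\Phi(z+sv)-\Phi z\|>2c$. The map $\Phi$ is $w^*$-to-$w^*$ continuous on bounded sets and the norm of $F^*$ is $w^*$-lower semicontinuous. Hence we can fix $n$ so large that $u:=z-h_n$ satisfies $\|\Phi(u+sv)-\Phi u\|>2c$. By Proposition~\ref{prop:extreme}, there is a pair $\xi_1\sim\eta_1$ such that the function $g(t):=\eta_1(\Phi(u+tv))$ satisfies $|g(s)-g(0)|>2c$.

Now $|g(t)|=|\xi_1(u+tv)|$ is a $1$-Lipschitz function of $t$, and $|s|<\eps<c$. It follows that $g(0)$ and $g(s)$ have opposite signs, and that $|g|>c-\eps$ on the closed interval between $0$ and $s$. So $g$ is discontinuous at some point $r$ of this interval, and $z':=u+rv$ belongs to $J_v(c-\eps)$. With $h:=h_n$, Lemma~\ref{lem:h}(iii) gives
$$
|\xi(h)|+|\xi(z')|\le|\xi(h)|+|\xi(z-h)|+|r|\le|\xi(z)|+2\eps
$$
for all $\xi\in K_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c0}]
Since $K_F$ separates the points of $F^*$, there is a pair $\xi\sim\eta$ such that $\eta\circ\Phi$ is not linear. By Lemma~\ref{lem:sign}, its restriction to some line is discontinuous at a point $z_0$. Necessarily $\xi(z_0)\ne0$, so $z_0\in J_v(c)$ for some $v$ and $c$.

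Apply Lemma~\ref{lem:jump} repeatedly, with $\eps_n:=2^{-n-1}c$ at the $n$th step. We obtain $z_n\in J_v(c-\eps_1-\dots-\eps_n)$ and $h_n\in E^*$ such that $\|h_n\|\ge c/4$ and
$$
|\zeta(h_n)|+|\zeta(z_n)|\le|\zeta(z_{n-1})|+2\eps_n\quad\text{for all }\zeta\in K_E.
$$
Adding these inequalities and using~\eqref{eq:w}, we get $w(h_1,\dots,h_n)\le\|z_0\|+c$ for all $n$. Thus $\sum_nh_n$ is weakly unconditionally Cauchy but not convergent. By two theorems of Bessaga and Pe\l czy\'nski (see \cite[Propositions~2.e.4 and~2.e.8]{LT}), $E^*$ contains $c_0$, and therefore $E$ contains a complemented copy of $\ell_1$.
\end{proof}

The dual of a $C(K)$ space or of a $C^*$-algebra is weakly sequentially complete, so Theorem~\ref{thm:c0} applies to these spaces. The vectors $h(a,b)$ also give the following example, which will be needed later. We refer to~\cite{Tak} for the standard facts on operator algebras that we use.

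\begin{example}\label{ex:factor}
{\em The predual $E$ of a factor $\mathcal M$ is $FBL$-rigid.} Let $\pi$ be an irreducible representation of the $C^*$-algebra $\mathcal M$, and let $\alpha,\beta$ be unit vectors. By Kadison's transitivity theorem, $\langle\pi(\cdot)\alpha,\beta\rangle$ is a pure state composed with multiplication by a unitary, so its real part belongs to $K_E$.

Given $a,b\in\mathcal M$, put $(a_0,a_1,a_2,a_3):=(0,a+b,a,b)$ and $k_i:=2h(a,b)-a_i$. By Lemma~\ref{lem:h}(i), the product of the four real bilinear forms $\operatorname{Re}\langle\pi(k_i)\alpha,\beta\rangle$ vanishes identically. Hence one of them does, that is, $\pi(k_i)=0$ for some $i$. As $\pi$ was arbitrary, $k_0\mathcal Mk_1\mathcal Mk_2\mathcal Mk_3=\{0\}$. A factor is a prime ring, so $2h(a,b)\in\{0,a+b,a,b\}$.

If $\Phi$ were not linear, the two preceding proofs would give $z\neq0$ and $t_n\to0$ such that the vectors $h(z,z+t_nv)$ are non-zero and form a $w^*$-null sequence. This is incompatible with the list of values just obtained.
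\end{example}

\section{$L_1$-spaces and Lipschitz-free spaces}\label{s:L1}

The space $L_1[0,1]$ contains complemented copies of $\ell_1$ and fails the hypothesis of Proposition~\ref{prop:two}, so neither of the previous methods applies to it. The following result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:L1}
The following spaces are $FBL$-rigid:
\begin{enumerate}
\item[(i)] arbitrary $\ell_1$-sums of $FBL$-rigid spaces;
\item[(ii)] $L_1(\mu;G)$, for every atomless measure $\mu$ and every Banach space $G$;
\item[(iii)] all $L_1$-spaces and all preduals of von Neumann algebras;
\item[(iv)] the Lipschitz-free space $\mathcal F(M)$, for every convex subset $M$ of a Banach space.
\end{enumerate}
\end{thm}

For $u,v\in E^*$, consider the absolutely convex set
$$
I(u,v):=\{z\in E^*:\ |\xi(z)|\le|\xi(u)|+|\xi(v)|\text{ for all }\xi\in K_E\}.
$$
By Proposition~\ref{prop:extreme},
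\begin{equation}\label{eq:I}
\Phi(I(u,v))=I(\Phi u,\Phi v).
\end{equation}
We will approximate $(u,v)$ by pairs for which this set is nearly finite-dimensional. In general this cannot be done with bounded approximants, but it is enough that they be bounded on average.

\begin{defn}\label{def:tame}
A pair $(u,v)\in E^*\times E^*$ is {\em tame} if there are a dense subspace $E_0\sub E$ and $C>0$ with the following property. For every finite $A\sub E_0$ and $\eps>0$ there is $d\in\nat$ such that, for every finite $B\sub E_0$ and $\delta>0$, there is a random pair $(U,V)$ in $E^*\times E^*$ with
$$
\Ex\big(|\xi(U)|+|\xi(V)|\big)\le C\quad\text{for all }\xi\in K_E,
$$
for which the next two conditions hold simultaneously with probability at least $1/2$:
\begin{enumerate}
\item[(a)] $|U(x)-u(x)|\le\eps$ and $|V(x)-v(x)|\le\eps$ for all $x\in A$.
\item[(b)] For any $z_0,\dots,z_d\in I(U,V)$ there are real numbers $c_i$ with $\sum_i|c_i|=1$ and $|\sum_ic_iz_i(x)|\le\delta$ for all $x\in B$.
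\end{enumerate}
\end{defn}

\begin{prop}\label{prop:tame}
If $(u,v)$ is tame, then $\Phi(u+v)=\Phi u+\Phi v$.
\end{prop}

The proof rests on two lemmas. The first says that a modulus-preserving bijection is linear on any finite-dimensional quotient to which it descends continuously.

\begin{lem}\label{lem:quotient}
Let $Z$ and $Z'$ be linear subspaces of $\ell_\infty(\Gamma)$, and let $\sigma:Z\to Z'$ be a bijection with $|\sigma f|=|f|$ for all $f\in Z$. Let $q:Z\to W$ and $q':Z'\to W'$ be linear surjections, where $W$ is finite-dimensional and $q$ is bounded. Suppose that $\phi:W\to W'$ is a bijection such that $\phi\circ q=q'\circ\sigma$ and $\phi^{-1}$ is continuous on lines. Then $\phi$ is linear.
\end{lem}

\begin{proof}
We may assume that $W\ne\{0\}$. Give $W$ the quotient norm and let $\ell$ be an extreme point of $B_{W^*}$. As such points span $W^*$, it suffices to show that $k:=\ell\circ\phi^{-1}$ is linear. Extend $\ell\circ q$ to $\Lambda\in\ell_\infty(\Gamma)^*$ with $\|\Lambda\|=1$, and let $|\Lambda|$ be its modulus in the AL-space $\ell_\infty(\Gamma)^*$. Then
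$$
\rho(a):=\inf\{|\Lambda|(|f|):\ f\in Z,\ qf=a\}
$$
is a seminorm on $W$ which dominates $\ell$.

Let $m\in W^*$ be any functional dominated by $\rho$. By the Hahn--Banach theorem, $m\circ q$ extends to $\Lambda'\in\ell_\infty(\Gamma)^*$ with $|\Lambda'|\le|\Lambda|$. Since $|\Lambda+\Lambda'|+|\Lambda-\Lambda'|=2|\Lambda|$, we have
$$
2\le\|\ell+m\|+\|\ell-m\|\le\|\Lambda+\Lambda'\|+\|\Lambda-\Lambda'\|=2.
$$
As $\ell$ is extreme, $m$ is a multiple of $\ell$. Therefore $\rho=c|\ell|$ for some $c\ge1$.

On the other hand,
$$
\rho(\phi^{-1}b)=\inf\{|\Lambda|(|g|):\ g\in Z',\ q'g=b\}\quad\text{for all }b\in W'.
$$
So $|k|$ is a seminorm on $W'$. Let $H$ be its kernel. The function $k$ is continuous on lines and takes both signs, so there are two points of $W'\setminus H$ that cannot be joined by a polygonal path avoiding $H$. This forces $H$ to have codimension one. Hence $|k|$ is the absolute value of a linear functional, and $k$ is linear by Lemma~\ref{lem:sign}.
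\end{proof}

The second lemma uses the membership of $\delta_F(y)\circ\Phi$ in $FBL[E]$ to control $\Phi$ on sets that are not bounded in norm.

\begin{lem}\label{lem:regulator}
Let $E_0$ be a dense subspace of $E$ and let $y_0\in F$. There are countable sets $D\sub E_0$ and $D'\sub F$, with $y_0\in D'$, and a Radon probability $\mu$ on $K_E$ such that:
\begin{enumerate}
\item[(i)] For each $x\in D$, the function $|\delta_E(x)|$ is dominated by a multiple of $N_\mu$.
\item[(ii)] For each $y\in D'$ and $\tau>0$ there is $P\in FVL(D)$ with $|\delta_F(y)\circ\Phi-P|\le\tau N_\mu$.
\item[(iii)] For each $x\in D$ and $\tau>0$ there is $Q\in FVL(D')$ with $|\delta_E(x)-Q\circ\Phi|\le\tau N_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from $\{y_0\}$ and add countably many vectors alternately in $E_0$ and in $F$. After countably many steps we obtain $D$ and $D'$ such that
$$
T\delta_F(D')\sub\overline{FVL(D)}\quad\text{and}\quad\delta_E(D)\sub\overline{T(FVL(D'))}.
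$$
For each $y\in D'$, approximate $f:=T\delta_F(y)$ by functions $f_j\in FVL(D)$ with $\|f-f_j\|\le4^{-j}$. For each $x\in D$, approximate $f:=\delta_E(x)$ in the same way by functions $f_j\in T(FVL(D'))$. In both cases $|f|+\sum_j2^j|f-f_j|$ belongs to $FBL[E]$. Let $p\in S_E$ be a sum of strictly positive multiples of these countably many functions, and apply Lemma~\ref{lem:pietsch} to $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $E_0$ and $C$ be as in Definition~\ref{def:tame}. Fix $y_0\in F$ and $\eps>0$. Take $D$, $D'$ and $\mu$ from Lemma~\ref{lem:regulator}, and write $N:=N_\mu$ and $f_0:=\delta_F(y_0)\circ\Phi$.

\smallskip
{\em Step 1. Choice of the approximants.} Choose $P_0\in FVL(D)$ with $|f_0-P_0|\le\eps N$. It depends on the coordinates of a finite set $A\sub D$. Let $\eps'>0$ be so small that condition (a) for $A$ and $\eps'$ implies that the values of $P_0$ at $U$, $V$, $U+V$ are within $\eps$ of its values at $u$, $v$, $u+v$. Let $d$ correspond to $A$ and $\eps'$, and write $D$ as an increasing union of finite sets $B_n$.

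The random pair associated with $B_n$ and $\delta=1/n$ satisfies $\Ex(N(U)+N(V))\le C$. By Markov's inequality, it has a value $(u_n,v_n)$ which satisfies (a), (b) and
$$
N(u_n)+N(v_n)\le3C.
$$

\smallskip
{\em Step 2. Two spaces with the same moduli.} Let $Z$ be the vector space of all sequences $\mathbf z=(z_n)$ in $E^*$ for which there is $\lambda>0$ with $z_n\in\lambda I(u_n,v_n)$ for all $n$. Let $\|\mathbf z\|$ be the infimum of such $\lambda$. Then
\begin{equation}\label{eq:N}
N(z_n)\le3C\|\mathbf z\|\quad\text{for all }n\in\nat.
\end{equation}
Define $Z'$ in the same way from the pairs $(\Phi u_n,\Phi v_n)$. By~\eqref{eq:I}, $\sigma\mathbf z:=(\Phi z_n)$ is a bijection from $Z$ onto $Z'$.

Let $\Gamma$ be the set of triples $(n,\xi,\eta)$ with $\xi\sim\eta$ and $|\xi(u_n)|+|\xi(v_n)|>0$. We identify $\mathbf z\in Z$ and $\mathbf z'\in Z'$ with the functions on $\Gamma$ given by
$$
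\frac{\xi(z_n)}{|\xi(u_n)|+|\xi(v_n)|}\qquad\text{and}\qquad\frac{\eta(z'_n)}{|\xi(u_n)|+|\xi(v_n)|},
$$
respectively. By Proposition~\ref{prop:extreme}, these are linear isometric embeddings into $\ell_\infty(\Gamma)$, and $|\sigma\mathbf z|=|\mathbf z|$.

\smallskip
{\em Step 3. Passing to the limit.} Fix a free ultrafilter $\mathcal U$ on $\nat$, and define linear maps $q:Z\to\R^D$ and $q':Z'\to\R^{D'}$ by
$$
(q\mathbf z)(x):=\lim_{\mathcal U}z_n(x),\qquad(q'\mathbf z')(y):=\lim_{\mathcal U}z'_n(y).
$$
The sequences involved are bounded, by~\eqref{eq:N} and parts (i) and (ii) of Lemma~\ref{lem:regulator}. For the same reason, each coordinate of $q$ is a bounded functional. Put $W:=q(Z)$ and $W':=q'(Z')$.

We have $\dim W\le d$. Indeed, let $\mathbf z^0,\dots,\mathbf z^d\in Z$ have norm less than one. For each $n$, condition (b) provides coefficients $c_0^n,\dots,c_d^n$ for $z_n^0,\dots,z_n^d$. Their limits $c_i$ along $\mathcal U$ satisfy $\sum_i|c_i|=1$ and $\sum_ic_i\,q\mathbf z^i=0$. In particular, $q:Z\to W$ is bounded.

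Regard the functions $P$ and $Q$ of Lemma~\ref{lem:regulator} as continuous functions on $\R^D$ and $\R^{D'}$. Then~\eqref{eq:N} gives
$$
|(q'\sigma\mathbf z)(y)-P(q\mathbf z)|\le3C\tau\|\mathbf z\|\quad\text{and}\quad|(q\mathbf z)(x)-Q(q'\sigma\mathbf z)|\le3C\tau\|\mathbf z\|.
$$
Since $\tau$ is arbitrary, $q\mathbf z$ and $q'\sigma\mathbf z$ determine each other. So there is a bijection $\phi:W\to W'$ with $\phi\circ q=q'\circ\sigma$. Every segment in $W'$ is the image of a segment in $Z'$, which is a bounded set. Hence the second inequality shows that, on any segment, each coordinate of $\phi^{-1}$ is a uniform limit of continuous functions. By Lemma~\ref{lem:quotient}, $\phi$ is linear.

\smallskip
{\em Step 4. Conclusion.} The sequences $(u_n)$ and $(v_n)$ belong to $Z$, so the linearity of $\phi$ yields
$$
\lim_{\mathcal U}\big(f_0(u_n+v_n)-f_0(u_n)-f_0(v_n)\big)=0.
$$
By Step 1, $|P_0(u+v)-P_0(u)-P_0(v)|\le(6C+3)\eps$. Since $N\le\|\cdot\|$, we obtain
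$$
|f_0(u+v)-f_0(u)-f_0(v)|\le(6C+3+2\|u\|+2\|v\|)\,\eps.
$$
As $\eps$ and $y_0$ were arbitrary, the proof is finished.
\end{proof}

We now give two families of tame pairs. The first lemma is an approximate version of the idea behind Dubins' theorem~\cite{Dub} on the extreme points of finite-codimensional sections of a convex set.

\begin{lem}\label{lem:summand}
If $E=E_1\oplus_1E_2$, $u\in E_1^*$ and $v\in E_2^*$, then $(u,v)$ is tame.
\end{lem}

\begin{proof}
Fix finite sets $A,B\sub E$ and $\delta>0$. Let $\mathcal R$ be the class of random vectors $U$ in $E^*$ such that $U|_A=u|_A$ and $\Ex|\xi(U)|\le|\xi(u)|$ for all $\xi\in K_E$. It contains the constant $u$. Call $a\in E^*$ {\em bad} if there is $z\in I(a,0)$ with $z|_A=0$ and $\max_{x\in B}|z(x)|>\delta/2$.

{\em Claim. Some $U\in\mathcal R$ is bad with probability at most $1/4$.}
By~\eqref{eq:w}, every $U\in\mathcal R$ satisfies $\Ex|U(x)|\le\|u\|\|x\|$. So there is $R>0$ such that, for every $U\in\mathcal R$, the event $\max_{x\in B}|U(x)|>R$ has probability at most $1/8$. For the same reason, the convex function $G(z):=\sum_{x\in B}\sqrt{1+z(x)^2}$ satisfies $s:=\sup_{U\in\mathcal R}\Ex\,G(U)<\infty$. By strict convexity of $\sqrt{1+t^2}$, there is $\gamma>0$ such that
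$$
\tfrac12\big(G(a+z)+G(a-z)\big)\ge G(a)+\gamma
$$
whenever $\max_{x\in B}|a(x)|\le R$ and $\max_{x\in B}|z(x)|\ge\delta/2$.

Take $U\in\mathcal R$ with $\Ex\,G(U)>s-\gamma/8$. Replace each bad value $a$ of $U$ with $\max_{x\in B}|a(x)|\le R$ by $a+z$ or $a-z$, with equal probabilities, where $z$ witnesses that $a$ is bad. The new random vector belongs to $\mathcal R$, because $|\xi(a+z)|+|\xi(a-z)|=2|\xi(a)|$ for $\xi\in K_E$. If $U$ were bad with probability greater than $1/4$, the expectation of $G$ would increase by more than $\gamma/8$, which is impossible. This proves the claim.

Choose $U$ as in the claim, and choose $V$ for $v$ in the same way. With probability at least $1/2$, neither of them is bad. Since $K_E=K_{E_1}\cup K_{E_2}$, we have $U\in E_1^*$ and $V\in E_2^*$, and the two components of any $z\in I(U,V)$ belong to $I(U,0)$ and $I(V,0)$, respectively.

Put $d:=2|A|$ and let $z_0,\dots,z_d\in I(U,V)$. There are $c_i$ with $\sum_i|c_i|=1$ such that both components of $z:=\sum_ic_iz_i\in I(U,V)$ vanish on $A$. If neither $U$ nor $V$ is bad, then $|z(x)|\le\delta$ for $x\in B$. So Definition~\ref{def:tame} holds with $E_0=E$ and $C=\|u\|+\|v\|+1$.
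\end{proof}

Let $M$ be a convex subset of a Banach space, with base point $0\in M$. Recall that $\mathcal F(M)$ is the closed span of the point evaluations in $Lip_0(M)^*$, and that $\mathcal F(M)^*=Lip_0(M)$. Call $u\in Lip_0(M)$ {\em simple} if it is bounded and $M$ is a finite union of convex sets on each of which $u$ is affine.

\begin{lem}\label{lem:simple}
If $u,v\in Lip_0(M)$ are simple, then $(u,v)$ is tame.
\end{lem}

\begin{proof}
Let $E_0$ be the span of the point evaluations. Cover $M$ by $k$ convex subsets on which both $u$ and $v$ are affine, and let $R$ be a bound for $|u|$ and $|v|$. For $h>0$, an integer $m\ge3$ and $0\le j<m$, put
$$
S_j:=h\mathbb Z+\Big[\frac{jh}{m},\frac{(j+1)h}{m}\Big],\qquad\psi_j(t):=m\int_0^t\mathbf 1_{S_j}(s)\,ds.
$$
The functions $\psi_j$ are non-decreasing, their average is the identity, and $|\psi_j(t)-t|\le h$. Choose $j$ uniformly at random, and set $U:=\psi_j\circ u$ and $V:=\psi_j\circ v$.

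For $p,p'\in M$ we have $\Ex|U(p)-U(p')|=|u(p)-u(p')|$. Hence $\|\frac1m\sum_j\pm\psi_j\circ u\|\le\|u\|$ for all choices of signs, and \eqref{eq:w} gives $\Ex|\xi(U)|\le\|u\|$ for $\xi\in K_E$. The same holds for $V$ and $v$. Given $A$ and $\eps$, we fix $h$ so small that condition (a) holds for all $m$ and $j$.

Both $U$ and $V$ are locally constant on the relatively open set
$$
O:=\{p\in M:\ u(p)\notin S_j\text{ and }v(p)\notin S_j\}.
$$

{\em Claim. Every $z\in I(U,V)$ is locally constant on $O$.}
Let $p\in O$, and take $r>0$ such that $U$ and $V$ are constant on $\{x\in M:\|x-p\|<r\}$. Let $p'\ne p$ be a point of this ball. Fix $L>\|U\|+\|V\|$, and let $g\in Lip_0(M)$ differ by a constant from $L\min\{\|\cdot-p\|,\|p'-p\|\}$. Near each point of $M$, either $g$ is constant or both $U$ and $V$ are. So the functions $g\pm U\pm V$ are locally $L$-Lipschitz, hence $L$-Lipschitz, as $M$ is convex. By~\eqref{eq:w},
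$$
L+\frac{|z(p)-z(p')|}{\|p-p'\|}\le w(g,z)\le w(g,U,V)\le L.
$$
Thus $z(p)=z(p')$, and the claim is proved.

The interval $[-R,R]$ meets at most $\lceil2R/h\rceil+2$ components of $\R\setminus S_j$. So $O$ is a union of at most $d:=k(\lceil2R/h\rceil+2)^2$ convex sets, and $d$ does not depend on $m$ or $j$. By the claim, any $d+1$ elements of $I(U,V)$ have a non-trivial linear combination that vanishes on $O$.

Finally, a finite set $B\sub E_0$ is contained in the span of the evaluations at the points of a finite set $S\sub M$. Each real number lies in at most two of the sets $S_j$, so $S\sub O$ with probability at least $1-4|S|/m$. For large $m$, condition (b) therefore holds with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
In each case we check that $\Phi$ is additive. Note that the identity $\Phi(u+v)=\Phi u+\Phi v$ passes to $w^*$-limits of bounded nets of pairs.

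(i) Let $E$ be the $\ell_1$-sum of the $FBL$-rigid spaces $E_i$, and fix $i$. The subspace $E_i^*$ is the common kernel of the functionals in $K_E\setminus K_{E_i}$. By Proposition~\ref{prop:extreme}, $\Phi(E_i^*)$ is the common kernel of a subset of $K_F$, hence a linear subspace of $F^*$. Its unit ball $\Phi(B_{E_i^*})$ is $w^*$-compact, so $\Phi(E_i^*)=F_i^*$ for a quotient $F_i$ of $F$.

By~\eqref{eq:preserve}, composition with $\Phi|_{E_i^*}$ is a lattice isometry from $H_0[F_i]$ onto $H_0[E_i]$. It maps $\{f|_{F_i^*}:f\in FBL[F]\}$ onto $\{f|_{E_i^*}:f\in FBL[E]\}$. These sets are dense sublattices of $FBL[F_i]$ and $FBL[E_i]$, because restriction is contractive and maps evaluations onto evaluations. So we have a lattice isometry from $FBL[F_i]$ onto $FBL[E_i]$, and $\Phi$ is linear on $E_i^*$ by hypothesis.

By Lemma~\ref{lem:summand} and Proposition~\ref{prop:tame}, $\Phi(\sum_iz_i)=\sum_i\Phi z_i$ for finite sums with $z_i\in E_i^*$. Hence $\Phi$ is additive on the finitely supported elements of $E^*$, and therefore on $E^*$.

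(ii) Let $u,v\in E^*$ and let $A\sub E$ be finite. For $x\in A$, the set functions $S\mapsto u(\mathbf 1_Sx)$ and $S\mapsto v(\mathbf 1_Sx)$ are atomless finite signed measures. By Lyapunov's convexity theorem (see \cite[Chapter~IX]{DU}), there is a measurable set $S$ such that $u(\mathbf 1_Sx)=u(x)/2$ and $v(\mathbf 1_Sx)=v(x)/2$ for all $x\in A$. Define
$$
u_A(x):=2u(\mathbf 1_Sx),\qquad v_A(x):=2v(x-\mathbf 1_Sx),\qquad x\in E.
$$
By Lemma~\ref{lem:summand} and Proposition~\ref{prop:tame}, $\Phi(u_A+v_A)=\Phi u_A+\Phi v_A$ (this is trivial if $S$ or its complement is null). The bounded nets $(u_A)$ and $(v_A)$ converge to $u$ and $v$ in the $w^*$-topology, so $\Phi$ is additive.

(iii) An $L_1$-space is an $\ell_1$-sum of one-dimensional spaces and an $L_1$-space over an atomless measure, so (i) and (ii) apply. The predual of a von Neumann algebra is an $\ell_1$-sum of preduals of factors and the predual of an algebra with atomless center. The former are $FBL$-rigid by Example~\ref{ex:factor}. The latter is $FBL$-rigid by the proof of (ii), with central projections in place of the functions $\mathbf 1_S$. Now apply (i).

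(iv) Let $u\in Lip_0(M)$ and let $S\sub M$ be a finite set containing $0$. Choose a non-empty finite set $\Lambda$ of norm-one functionals which norms every vector of $S-S$. Let $u_S$ be the function
$$
p\longmapsto\min_{s\in S}\Big(u(s)+\|u\|\max_{\ell\in\Lambda}|\ell(p-s)|\Big),
$$
truncated at $\pm\max_S|u|$. Then $u_S=u$ on $S$ and $\|u_S\|\le\|u\|$, so $u_S\to u$ in the $w^*$-topology. Moreover, $u_S$ is simple, since it is bounded and is obtained from finitely many affine functions by taking maxima and minima. By Lemma~\ref{lem:simple} and Proposition~\ref{prop:tame}, $\Phi(u_S+v_S)=\Phi u_S+\Phi v_S$ for all $u,v\in Lip_0(M)$, and so $\Phi$ is additive.
\end{proof}

By Theorem~\ref{thm:L1}(ii), every Banach space is isometric to a $1$-complemented subspace of an $FBL$-rigid space. We have not been able to answer the following question.

\begin{prob}\label{prob:all}
Is every Banach space $FBL$-rigid?
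\end{prob}

If a surjective lattice isometry $FBL[F]\to FBL[E]$ is not induced by a linear isometry, then neither $E$ nor $F$ is covered by Theorem~\ref{thm:main}. In particular, both spaces fail the Radon--Nikod\'ym property and contain complemented copies of $\ell_1$.

\begin{thebibliography}{99}

\bibitem{AMRT} A. Avil\'es, G. Mart\'inez-Cervantes, J. Rodr\'iguez and P. Tradacete, {\em A Godefroy--Kalton principle for free Banach lattices}, arXiv:2011.04639.

\bibitem{ART} A. Avil\'es, J. Rodr\'iguez and P. Tradacete, {\em The free Banach lattice generated by a Banach space}, J. Funct. Anal. 274 (2018), 2955--2977.

\bibitem{dPW} B. de Pagter and A. W. Wickstead, {\em Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 105--143.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, {\em Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{DU} J. Diestel and J. J. Uhl, {\em Vector measures}, American Mathematical Society, 1977.

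\bibitem{Dub} L. E. Dubins, {\em On extreme points of convex sets}, J. Math. Anal. Appl. 5 (1962), 237--244.

\bibitem{GK} G. Godefroy and N. J. Kalton, {\em Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem{IOT} D. Ili\v{s}evi\'c, M. Omladi\v{c} and A. Turn\v{s}ek, {\em Phase-isometries between normed spaces}, arXiv:2005.02949.

\bibitem{LaTr} N. J. Laustsen and P. Tradacete, {\em Banach lattices of positively homogeneous functions induced by a Banach space}, arXiv:2404.06497.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I}, Springer, 1977.

\bibitem{OTTT} T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky, {\em Free Banach lattices}, J. Eur. Math. Soc. 28 (2026), 4387--4514; corrigendum, ibid., 4515--4518.

\bibitem{Tak} M. Takesaki, {\em Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
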